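\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{step}{Step}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{The derived length of pro-$p$ groups of finite coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the largest derived length of an infinite pro-$p$ group
  of coclass $r$ is $\log_2 r + O(1)$, uniformly in $p$. The same
  estimate holds for the finite $p$-groups of coclass $r$, once
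  finitely many of them are set aside.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find, up to an additive constant, how large the
derived length of an infinite pro-$p$ group of given coclass can be.

A group of order $p^n$ and class $c$ has coclass $n-c$. Leedham-Green
and Newman \cite{LN} conjectured that pro-$p$ groups of finite coclass
are soluble (Conjecture~C), and that the derived length of a finite
$p$-group is bounded in terms of $p$ and its coclass $r$
(Conjecture~B). These conjectures were established through work of
Donkin \cite{Don}, Leedham-Green \cite{LG1,LG2}, Shalev and Zelmanov
\cite{SZ}, and Shalev \cite{Sha}.

That work leaves open the order of magnitude of the derived length.
The bounds it provides are linear in $r$. Shalev's effective results
give $r\log_2 p+O(1)$. An infinite group of finite coclass is a
uniserial space group modulo a finite normal subgroup, and for these
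space groups the bound on the dimension gives $r+O(1)$ (see \cite{LMP}
and \cite[Section~7.4]{LM}). We know of no earlier bound which is
sublinear in $r$.

Our main result (Theorem~\ref{thm:main}) says that an infinite pro-$p$
group of coclass $r$ has derived length less than $\log_2 r+12$. For
every $p$ and $r$ there are examples with derived length greater than
$\log_2 r-4$.

The upper bound comes from a structure theorem: a uniserial space group
of coclass $r$ has a normal subgroup of index at most $p^{4r}$ and
derived length at most $8$. It cannot be obtained by bounding the order
of the point group, which may be doubly exponential in $r$ (see
Section~\ref{sec:examples}).

It follows that all but finitely many finite $p$-groups of coclass $r$
have derived length less than $\log_2 r+14$. A bound independent of $p$
must allow exceptions, because groups of maximal class have unbounded
derived length as $p$ varies \cite{KL}. We do not decide whether the
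exceptional groups obey a logarithmic bound with a constant depending
on $p$.

As in \cite{SZ,Sha}, we pass to a graded Lie algebra and extend the
scalars, so as to have an element of degree one which acts bijectively.
As in \cite{LN,LMP}, we use the imprimitivity of the point group. This
produces the pattern of two-step centralizers which Caranti, Mattarei
and Newman \cite{CMN} obtain by \emph{inflation}. Graded Lie algebras
of maximal class need not be soluble \cite{Sha2,CMN}, so some property
peculiar to groups has to enter. Here it is the identity $f^p=f$ for
$\F_p$-valued functions on a system of imprimitivity.

Sections~\ref{sec:prelim} and~\ref{sec:background} collect notation and
known facts. Section~\ref{sec:leitfaden} contains the statements and
breaks the proof of the structure theorem into steps, which occupy
Sections~\ref{sec:stabilizer}--\ref{sec:translations}. We pass to
arbitrary groups of given coclass in Section~\ref{sec:general}, and
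give the examples in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We let $p$ be any prime, and $\F$ an algebraic closure of $\F_p$.
Groups act on the left, and subgroups of pro-$p$ groups are closed. We
write $\dl(G)$ for the derived length of $G$. The derived, lower
central and upper central series are related by
\begin{equation}\label{eq:hall}
  G^{(i)}\le\gamma_{2^i}(G),\qquad [\gamma_i(G),Z_i(G)]=1 .
\end{equation}

In an associative algebra we put $\ad(x)y=[x,y]=xy-yx$. In
characteristic $p$ we have
\begin{equation}\label{eq:ad}
  \ad(x)^{p-1}y=\sum_{t=0}^{p-1}x^t y x^{p-1-t}.
\end{equation}
By Jacobson's formula \cite[Section~V.7]{Jac}, $(x+y)^p-x^p-y^p$ is a
homogeneous Lie polynomial of degree $p$ in $x$ and $y$.

The following standard construction will be applied to three different
filtrations. Let $E_1\supseteq E_2\supseteq\cdots$ be additive
subgroups of a ring, with finite successive quotients, such that
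\[
  E_mE_n\subseteq E_{m+n},\qquad pE_n\subseteq E_{n+c}
\]
for some fixed $c\ge1$. Then
$\gr E=\bigoplus_{n\ge1}(E_n/E_{n+1})\otimes\F$ is an associative
algebra. Let $K$ be a group of units contained in $1+E_1$, and put
$K(n)=K\cap(1+E_n)$. Let $L_n$ be the $\F$-span of the classes in
degree $n$ of the elements $u-1$, for $u\in K(n)$.

\begin{lemma}\label{lem:lie}
  The subgroups $K(n)$ form a central series, and $u\mapsto u-1$
  induces an isomorphism from $(K(n)/K(n+1))\otimes\F$ onto $L_n$. We
  have $[L_m,L_n]\subseteq L_{m+n}$. If $x\in L_n$ and $pn\le c$, then
  $x^p\in L_{pn}$.
\end{lemma}

\begin{proof}
  All but the last assertion follow from the identities
  \begin{align*}
    uv-1&=(u-1)+(v-1)+(u-1)(v-1),\\
    uvu^{-1}v^{-1}-1&=[u-1,v-1]\,u^{-1}v^{-1}.
  \end{align*}
  For $u\in K(n)$ the elements $u^p-1$ and $(u-1)^p$ agree modulo
  $pE_n$, and $pE_n\subseteq E_{pn+1}$. Jacobson's formula then deals
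  with linear combinations.
\end{proof}

Suppose a group $G$ acts on a finite set $X$. Let $R$ be the algebra of
functions from $X$ to $\F_p$, and let $\Delta$ be the augmentation
ideal of $\F_pG$. Write $R^{(a)}$ for the submodule annihilated by
$\Delta^{a+1}$. Induction on $a+a'$, with the rule
\[
  (g-1)(ff')=((g-1)f)\,(gf')+f\,((g-1)f'),
\]
shows that
\begin{equation}\label{eq:degree}
  R^{(a)}R^{(a')}\subseteq R^{(a+a')}.
\end{equation}

\section{Background}\label{sec:background}

Our reference for coclass theory is \cite{LM}.

\begin{definition}
  An infinite pro-$p$ group $G$ has \emph{coclass} $r$ if
  $|G:\gamma_{n+1}(G)|=p^{n+r}$ for all large $n$. It is a
  \emph{uniserial space group} if it has an open normal subgroup
  $T\cong\Z_p^d$ such that the \emph{point group} $P=G/T$ acts
  faithfully on $T$, and each term of the series
  $T,[T,P],[T,P,P],\dotsc$ has index $p$ in the preceding one.
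\end{definition}

We quote two results. The first is the structural form of Conjecture~C
(\cite{Don,LG1,SZ}; see \cite[Section~7.4]{LM}). The second is
Conjecture~A \cite{LG2,Sha}. They are needed only in
Section~\ref{sec:general}.

\begin{theorem}\label{thm:C}
  An infinite pro-$p$ group of finite coclass has a finite normal
  subgroup with quotient a uniserial space group.
\end{theorem}

\begin{theorem}\label{thm:A}
  A finite $p$-group of coclass $r$ has a normal subgroup of class at
  most $2$ whose index is bounded in terms of $p$ and $r$.
\end{theorem}

Let $G$ be a uniserial space group of coclass $r$, and put
$V=T\otimes\Q_p$. By a \emph{lattice} for a group we mean a non-zero
finitely generated invariant $\Z_p$-submodule. By Nakayama's Lemma, the
$G$-lattices in $V$ form a single descending chain
$(\Lambda_n)_{n\in\Z}$, with
\[
  \Lambda_{n+1}=[\Lambda_n,G],\qquad
  |\Lambda_n:\Lambda_{n+1}|=p,\qquad
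  p\Lambda_n=\Lambda_{n+d}.
\]
In particular $V$ is irreducible.

\begin{lemma}\label{lem:chain}
  There are subgroups $G=H_0>H_1>\dots>H_s\ge T$, each of index $p$ in
  the preceding one, and subspaces $V=V_0>V_1>\dots>V_s$, such that the
  $H_k$-module $V_k$ is induced from the $H_{k+1}$-module $V_{k+1}$ for
  $k<s$, and $H_s$ induces a metabelian group on $V_s$.
\end{lemma}

\begin{proof}
  Suppose we have reached the irreducible $H_k$-module $V_k$. Consider
  the finite $p$-group induced on it. If all abelian normal subgroups
  of this group are cyclic, then it is cyclic, dihedral, semidihedral
  or generalized quaternion \cite[III.7.6]{Hup}, and we stop. Otherwise
  the restriction of $V_k$ to a non-cyclic abelian normal subgroup is
  not homogeneous. By Clifford's Theorem $V_k$ is then induced from a
  proper subgroup, hence from a maximal one.
\end{proof}

\begin{notation}[Layers]
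  For $0\le k\le s$ let $X_k=G/H_k$, let $R_k$ be the algebra of
  functions from $X_k$ to $\F_p$, and let $K_k$ be the kernel of the
  action of $G$ on $X_k$. For $k<s$ we call $K_k/K_{k+1}$ the $k$-th
  \emph{layer}, and write $p^{m_k}$ for its order.
\end{notation}

The space $V$ is the direct sum of the $p^k$ subspaces $gV_k$, for
$gH_k\in X_k$. We call these the \emph{$k$-blocks}. Thus $p^s$ divides
$d$. The layers are elementary abelian, and $K_s/T$ embeds in a direct
product of metabelian groups. Therefore
\begin{equation}\label{eq:dlK}
  \dl(K_k)\le s-k+3 .
\end{equation}

Say that $n$, or $\Lambda_n$, is \emph{$k$-aligned} if $\Lambda_n$ is
the sum of its intersections with the $k$-blocks.

\begin{lemma}\label{lem:aligned}
  The $k$-aligned integers form one residue class modulo $p^k$. If $n$
  is one of them, then $\Lambda_n/\Lambda_{n+p^k}$ is isomorphic to
  $R_k$, both as a $G$-module and for the blockwise action of $R_k$.
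\end{lemma}

\begin{proof}
  Induction is an order isomorphism from the $H_k$-lattices in $V_k$
  onto the $k$-aligned $G$-lattices. So the former are totally ordered.
  The quotient of two consecutive ones is irreducible, hence trivial of
  order $p$. The module induced from this quotient is $R_k$.
\end{proof}

It follows that $R_k$ is a uniserial module: its non-zero submodules
are the $R_k^{(a)}$, of dimension $a+1$, for $0\le a<p^k$. The module
$R_k\otimes\F$ is uniserial too, as its radical layers have dimension
one. For $j\le k$ we regard $R_j$ as the subalgebra of $R_k$ consisting
of the functions constant on the fibres of $X_k\to X_j$. It is the
submodule of dimension $p^j$.

Since $H^2(P,V)=0$, the inclusion of $T$ in $V$ extends to an embedding
of $G$ in $V\rtimes P$. Thus $G$ acts faithfully and linearly on a
space $\hat V=V\oplus\Q_pe$, with $(g-1)e\in V$ for $g\in G$, and
$(t-1)e=t$ for $t\in T$. The vectors $(g-1)e$ span a $G$-lattice which
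contains $T$.

\begin{notation}[Origin]\label{not:origin}
  We replace $e$ by an element of $e+V$ for which this lattice is as
  small as possible, and number the chain so that this lattice is
  $\Lambda_1$.
\end{notation}

\section{Leitfaden}\label{sec:leitfaden}

Here is our main result.

\begin{theorem}[Derived length]\label{thm:main}
  Let $p$ be a prime and $r$ a positive integer.
  \begin{enumerate}
  \item If $G$ is an infinite pro-$p$ group of coclass $r$, then
    \[
      \dl(\gamma_{4r}(G))\le 9
      \qquad\text{and}\qquad
      \dl(G)<\log_2r+12 .
    \]
  \item All but finitely many finite $p$-groups of coclass $r$ have
    derived length less than $\log_2r+14$.
  \item There is a uniserial space group for the prime $p$ with coclass
    at most $r$ and derived length greater than $\log_2r-4$.
  \end{enumerate}
\end{theorem}

A direct product with a finite cyclic group raises the coclass in (3)
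to exactly $r$. The lower central quotients of this product then
supply infinitely many finite groups with the same coclass and derived
length. So both (1) and (2) are best possible, apart from the additive
constants.

In Section~\ref{sec:general} we deduce (1) and (2) from

\begin{theorem}[Space groups]\label{thm:space}
  The layers of a uniserial space group $G$ of coclass $r$ satisfy
  \[
    \sum_{0\le k\le s-6}m_k\le4r .
  \]
  Hence $G$ has a normal subgroup of index at most $p^{4r}$ and derived
  length at most $8$.
\end{theorem}

The second assertion follows from the first and~\eqref{eq:dlK}: take
$K_{s-5}$, or $G$ itself if $s\le5$. To prove the first we attach to
$G$ a graded Lie algebra $J$ of dimension at most $r$, and show that
each layer with $k\le s-6$ accounts for at least $m_k/4$ of its
homogeneous components. The notation of Section~\ref{sec:background}
remains in force until the end of Section~\ref{sec:translations}.

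For $n\ge1$ let $E_n$ be the set of linear maps $\phi\colon\hat V\to V$
such that
\[
  \phi\Lambda_i\subseteq\Lambda_{i+n}\ \text{ for all $i$},
  \qquad \phi e\in\Lambda_n .
\]
Then $G\subseteq1+E_1$, and Lemma~\ref{lem:lie} applies with $c=d$. Let
$L=\bigoplus L_n$ be the resulting Lie algebra. Put
$\gr\Lambda=\bigoplus_{i\in\Z}(\Lambda_i/\Lambda_{i+1})\otimes\F$. The
algebra $\gr E$ acts faithfully on $\gr\Lambda\oplus\F e$, where $e$
has degree $0$.

\begin{step}\label{step:stabilizer}
  There are $D\in L_1$ acting bijectively on $\gr\Lambda$, and a vector
  $o\in e+\gr\Lambda$ of degree $0$, such that $Do=0$ and the graded
  subalgebra $J=\{x\in L: xo=0\}$ has dimension at most $r$.
\end{step}

The proof is in Section~\ref{sec:stabilizer}.

Now fix $k$ with $0\le k\le s-6$, and write $q=p^k$ and $R=R_k$. Let
$b$ be the $k$-aligned integer with $1\le b\le q$, and put
\[
  W_i=\Lambda_{b+(i-1)q},\qquad
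  \gr W=\bigoplus_{i\in\Z}(W_i/W_{i+1})\otimes\F .
\]
We identify each $W_i/W_{i+1}$ with $R$ by Lemma~\ref{lem:aligned}.

We need two coarser filtrations. Consider the linear maps
$\phi\colon\hat V\to V$ which preserve every $k$-block and satisfy
$\phi W_i\subseteq W_{i+n}$ for all $i$. Let
\[
  \text{$A_n$ consist of those with $\phi e\in W_{n-1}$,}\qquad
  \text{$B_n$ of those with $\phi e\in W_n$.}
\]
As $\Lambda_1\subseteq W_0$, we have $K_k\subseteq1+A_1$. We apply
Lemma~\ref{lem:lie} to the group $K_k$ and the $A_n$, and to the group
$K_k\cap(1+B_1)$ and the $B_n$. This gives Lie algebras $L^A$ and
$L^B$. In both cases $c=d/q\ge p^6$, so that $p$-th powers of
homogeneous elements stay in the Lie algebra up to degree $p^6$.

We regard an element $x$ of $\gr A$ or $\gr B$ as an operator from
$\gr W\oplus\F e$ to $\gr W$, where $e$ has degree $-1$ or $0$
respectively. Its restriction $\bar x$ to $\gr W$ is its \emph{linear
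part}. Linear parts commute with the action of $R$. Hence composition
on the left with that action makes $\gr A$ and $\gr B$ into algebras
over $R$.

By Lemma~\ref{lem:lie} we have $D^q\in L_q$. So we can write, in degree
$q$ of $\gr E$,
\begin{equation}\label{eq:Dq}
  D^q=\sum_\nu\lambda_\nu(g_\nu-1),
  \qquad\lambda_\nu\in\F,\quad g_\nu\in G\cap(1+E_q).
\end{equation}

\begin{step}\label{step:shift}
  The right-hand side of~\eqref{eq:Dq} also defines elements
  $w_A\in L^A_1$ and $w_B\in L^B_1$, and $w_Ae=0$. Their common linear
  part $S$ is given in each degree by a non-zero scalar.
\end{step}

We check this in Section~\ref{sec:centralizers}. The size of the layer
comes into play in the next step, which is proved in
Sections~\ref{sec:odd} and~\ref{sec:two}.

\begin{step}\label{step:linear}
  There is a $G$-submodule $U'$ of $R$, of dimension at least $m_k/4$,
  such that for every $f\in U'$ the operator $fS^{p^2}$ is the linear
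  part of an element of $L^A_{p^2}$.
\end{step}

At this point we know nothing about the effect of these elements on
$e$. Taking further powers gives us control of it.

\begin{step}\label{step:translation}
  For every $f\in U'$ we have $fw_B^{p^6}\in L^B_{p^6}$.
\end{step}

We then return to the finer filtration.

\begin{step}\label{step:count}
  The algebra $J$ has a non-zero component in each of the degrees
  $p^{k+6}-a$, for $0\le a<\dim U'$.
\end{step}

These two steps are proved in Section~\ref{sec:translations}. Since
$\dim U'\le p^k$, the degrees in Step~\ref{step:count} are distinct for
distinct pairs $(k,a)$. Thus
\[
  r\ge\dim J\ge\sum_{0\le k\le s-6}m_k/4,
\]
which is Theorem~\ref{thm:space}.

\section{The stabilizer of a generic point}\label{sec:stabilizer}

We prove Step~\ref{step:stabilizer}.

For each $i$, the elements of $L_1$ which annihilate the component of
degree $i$ of $\gr\Lambda$ form a proper subspace, because
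$[\Lambda_i,G]=\Lambda_{i+1}$. This subspace depends only on $i$ modulo
$d$. As $\F$ is infinite, we can choose $D\in L_1$ outside all of them.
Then $D$ is bijective on $\gr\Lambda$. So there is a unique
$\xi\in\gr\Lambda$ of degree $0$ with $D\xi=De$. We put $o=e-\xi$.

We claim that $yo\ne0$ for some $y\in L_1$. Otherwise $y\xi=ye$ whenever
$y$ is the class of an element $g-1$. Choosing $g$ so that $y$ is
non-zero on $\Lambda_0/\Lambda_1$, we see that $\xi$ is defined over
$\F_p$. Thus $\xi$ is the class of some $v\in\Lambda_0$. But then
$(g-1)(e-v)\in\Lambda_2$ for all $g\in G$, against the choice made in
Notation~\ref{not:origin}.

For such a $y$ and every $n\ge1$ we have
\begin{equation}\label{eq:mainchain}
  \bigl(\ad(D)^{n-1}y\bigr)\,o=D^{n-1}yo\ne0 .
\end{equation}
So evaluation at $o$ maps $L_n$ onto a space of dimension one, and
$\dim J_n=\dim L_n-1$. By Lemma~\ref{lem:lie}, for large $n$ we have
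\[
  \dim L_1+\dots+\dim L_n\le\log_p|G:\gamma_{n+1}(G)|=n+r .
\]
Therefore $\dim J\le r$.

\section{Two-step centralizers}\label{sec:centralizers}

We first prove Step~\ref{step:shift}. Each $g_\nu$ in~\eqref{eq:Dq}
acts trivially on every $W_i/W_{i+1}\cong R$, and so lies in $K_k$.
Also $(g_\nu-1)e\in\Lambda_q\subseteq W_1$. Hence
$g_\nu-1\in B_1\subseteq A_1$. This shows that $w_A$ and $w_B$ are
defined, and that $w_Ae$, which is computed modulo $W_1$, is zero.

The map $W_i/W_{i+1}\to W_{i+1}/W_{i+2}$ induced by $g_\nu-1$ is
multiplication by a function on $X_k$. Since $g_\nu-1\in E_q$, it maps
the minimal submodule to the minimal submodule, that is, constants to
constants. So the function is constant, and $S$ is a scalar in each
degree. On the minimal submodules $S$ agrees with $D^q$, so these
scalars are non-zero. This proves Step~\ref{step:shift}.

We now rescale by elements of $\F$ the identifications of the
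components of $\gr W$ with $R\otimes\F$, so that all these scalars
become $1$. For $x\in L^A_1$ the linear part $\bar x$ acts in degree
$i$ as $x(i)S$, for some $x(i)\in R\otimes\F$. Thus $w_A(i)=1$ for all
$i$.

Fix $i_0$ such that $W_{i_0}$ is $(k+2)$-aligned. Call $i$
\emph{special} if $i\equiv i_0-1\pmod p$.

\begin{lemma}\label{lem:pattern}
  For $x\in L^A_1$ put $x_0=x(i_0)$ and $x_1=x(i_0+1)$.
  \begin{enumerate}
  \item If $i$ is not special, then $x(i)=x_0$.
  \item If $p=2$ and $i\equiv i_0+1\pmod4$, then $x(i)=x_1$.
  \item The pairs $(x_0,x_1)$ form a $G$-submodule of
    $(R\otimes\F)^2$.
  \item The functions $x_0$ form the space $U\otimes\F$, where $U$ is a
    $G$-submodule of $R$ of dimension $m_k$ containing $1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The $H_k$-lattices in $V_k$ are the $\Omega_i=W_i\cap V_k$. For
  $h\in H_k$, the map
  $\Omega_i/\Omega_{i+1}\to\Omega_{i+1}/\Omega_{i+2}$ induced by $h-1$
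  is a scalar $\omega_i(h)\in\F_p$. Here $\omega_i$ is a homomorphism,
  whose kernel is the two-step centralizer
  $C_i=C_{H_k}(\Omega_i/\Omega_{i+2})$. If $x$ is the class of $u-1$,
  with $u\in K_k$, then $x(i)$ is the function
  \begin{equation}\label{eq:function}
    gH_k\longmapsto\omega_i(g^{-1}ug),
  \end{equation}
  up to a non-zero factor depending only on $i$. Conjugating $u$
  translates these functions, and (3) follows.

  If $i\equiv i_0\pmod p$, then $W_i$ is $(k+1)$-aligned. So
  $\Omega_i/\Omega_{i+p}$ is the regular module of $H_k/H_{k+1}$, on
  which a generator acts as a single Jordan block. Hence $C_i=H_{k+1}$
  for every $i$ which is not special. In the same way, if $p=2$ and
  $i\equiv i_0\pmod4$, then $\Omega_i/\Omega_{i+4}$ is the permutation
  module on $H_k/H_{k+2}$. Hence $C_{i+1}$ is the same subgroup for all
  these $i$.

  When $C_i=C_{i'}$, the homomorphisms $\omega_i$ and $\omega_{i'}$ are
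  proportional. So $x(i)=\mu\,x(i')$ for a scalar $\mu$ independent of
  $x$. Taking $x=w_A$ gives $\mu=1$. This proves (1) and (2).

  For $i=i_0$ the function~\eqref{eq:function} vanishes exactly when
  $u\in K_{k+1}$. These functions therefore form a submodule
  $U\cong K_k/K_{k+1}$. As $w_A(i_0)=1$, we obtain (4).
\end{proof}

In the next two sections $j$ is the integer with $p^j\le m_k<p^{j+1}$.
Since $R$ is uniserial, $R_j\subseteq U$. We write $\bar L_n$ for the
space of linear parts of elements of $L^A_n$.

\section{Proof of Step~\ref{step:linear} for odd primes}\label{sec:odd}

Let $p$ be odd, and let $U^{p-2}$ be the span of the products of $p-2$
elements of $U$.

\begin{lemma}\label{lem:Uprime}
  There is a submodule $U'\subseteq U$ of dimension at least $m_k/3$
  such that $f^{p-1}\in U^{p-2}$ for all $f\in U'$.
\end{lemma}

\begin{proof}
  If $m_k<3p^j$, take $U'=R_j$. This is a subalgebra, and it lies in
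  $U^{p-2}$ because $1\in U$.

  Suppose $m_k\ge3p^j$. Then $j<k$ and $U\subseteq R_{j+1}$. Each fibre
  of $X_{j+1}\to X_j$ is a copy of $H_j/H_{j+1}\cong\F_p$, with a
  coordinate defined up to translation. The functions which are
  polynomials of degree at most $2$ on every fibre form a submodule of
  dimension $3p^j$, and so they lie in $U$. Since $2(p-2)\ge p-1$, we
  get $U^{p-2}=R_{j+1}$. Thus we may take $U'=U$.
\end{proof}

By Lemma~\ref{lem:pattern}, for $x\in L^A_1$ we can write
\[
  \bar x=x_0S+N_x,
\]
where $N_x$ vanishes in every degree which is not special. Among $p$
consecutive degrees only one is special. So a product of at most $p$
operators of degree one is zero as soon as two of its factors are of
the form $N_y$. Together with~\eqref{eq:ad} this gives
\begin{equation}\label{eq:power}
  \bar x^{\,p}=x_0^pS^p+x_0^{p-1}\ad(S)^{p-1}N_x .
\end{equation}
For the same reason, if $y^{(1)},\dots,y^{(p-2)}\in L^A_1$, then
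\begin{equation}\label{eq:commutator}
  \ad(\bar y^{(1)})\cdots\ad(\bar y^{(p-2)})\ad(S)\,\bar x
  =y^{(1)}_0\cdots y^{(p-2)}_0\,\ad(S)^{p-1}N_x .
\end{equation}
The left-hand sides of both formulas lie in $\bar L_p$.

Given $f\in U'$, choose $x$ with $x_0=f$. By Lemma~\ref{lem:Uprime}
and~\eqref{eq:commutator}, the last term of~\eqref{eq:power} lies in
$\bar L_p$. Hence so does $f^pS^p=fS^p$. One more $p$-th power gives
$fS^{p^2}\in\bar L_{p^2}$.

\section{The prime two}\label{sec:two}

For $p=2$ formula~\eqref{eq:commutator} has no room for a
multiplier, and we prove Step~\ref{step:linear} by working in degree
four. If $j=0$, we take for $U'$ the constants. So let $j\ge1$. We
show that $U'=R_{j-1}$, whose dimension exceeds $m_k/4$, has the
required property.

Call the fibres of $X_k\to X_j$ \emph{cells}. Put
\[
  Y=\{x\in L^A_1: x_0\in R_j\otimes\F\},
\]
and let $Y'\subseteq\bar L_2$ be the span of the operators $\bar x^2$,
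for $x\in Y$. It contains $S^2$, and also $[\bar x,\bar x']$ for all
$x,x'\in Y$. Let $i^*$ denote the special one of $i$ and $i+1$. In
degree $i$ we have
\begin{equation}\label{eq:square}
  \bar x^2=x_0\,x(i^*)\,S^2,\qquad
  [\bar x,\bar x']=\bigl(x_0\,x'(i^*)+x'_0\,x(i^*)\bigr)S^2 .
\end{equation}

For each cell $v$ choose $x^v\in Y$ such that $x^v_0$ is the
characteristic function of $v$. Every element of $Y$ is a linear
combination of the $x^v$ plus an element $z$ with $z_0=0$, and
$\bar z^2=0$. So $Y'$ is spanned by the following operators:
\begin{itemize}
\item the $(\bar x^v)^2$ and the $[\bar x^v,\bar z]$, each supported on
  the cell $v$;
\item for each pair of distinct cells $v,v'$, the single operator
  $[\bar x^v,\bar x^{v'}]$, supported on $v\cup v'$.
\end{itemize}
The commutator of two of these operators is supported on the
intersection of their supports. If that intersection meets two cells,
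then the operators are equal. Thus $[Y',Y']$ is spanned by operators
supported on one cell each, and therefore
\begin{equation}\label{eq:local}
  R_j\,[Y',Y']\subseteq[Y',Y']\subseteq\bar L_4 .
\end{equation}

By~\eqref{eq:square}, an element $y\in Y'$ acts in degree $i$ as
$y(i^*)S^2$, for a function $y(i^*)$. By Lemma~\ref{lem:pattern}(2),
this function is the same for all $i^*\equiv i_0+1\pmod4$; call it
$y_1$. In degree $i$ we have
\[
  y^2=y(i^*)\,y(i^*+2)\,S^4,\qquad
  [y,S^2]=\bigl(y(i^*)+y(i^*+2)\bigr)S^4 .
\]
One of the functions $y(i^*)$ and $y(i^*+2)$ is $y_1$. Hence in every
degree
\begin{equation}\label{eq:fourth}
  y^2+y_1[y,S^2]=y_1^2S^4 .
\end{equation}

The functions $y_1$, for $y\in Y'$, form the span of the products
$x_0x_1$, for $x\in Y$. By Lemma~\ref{lem:pattern}(3) this is a
$G$-submodule of $R\otimes\F$. It contains $1$, so by the list above it
contains a non-zero function supported on at most two cells. The
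supports of the translates of that function meet all $2^j$ cells, so
the translates span a space of dimension at least $2^{j-1}$. As
$R\otimes\F$ is uniserial, the submodule contains $R_{j-1}$.

Given $f\in R_{j-1}$, we can thus choose $y\in Y'$ with $y_1=f$. Now
\eqref{eq:local} and~\eqref{eq:fourth} show that $fS^4=f^2S^4$ lies in
$\bar L_4$. This completes the proof of Step~\ref{step:linear}.

\section{Translation parts}\label{sec:translations}

The following lemma holds with $*$ equal to either $A$ or $B$.

\begin{lemma}\label{lem:correct}
  Let $n$ be $p^2$ or $p^4$, and let $f\in R$. If some $y\in L^*_n$ has
  linear part $fS^n$, then $fw_*^{np^2}\in L^*_{np^2}$.
\end{lemma}

\begin{proof}
  Put $v=w_*^n\in L^*_n$ and $Q=p^2$. Write $y=fv+\sigma$, so that
  $\bar\sigma=0$. An operator $\tau$ with $\bar\tau=0$ satisfies
  $\tau\phi=0$ for all $\phi$, since every $\phi$ takes its values in
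  $\gr W$. It follows that $[v,y]=v\sigma$, and that $[v,\tau]=v\tau$
  and $[y,\tau]=fv\tau$ for each such $\tau$. Therefore
  \begin{align*}
    y^Q&=(fv)^{Q-1}y=f^Qv^Q+f^{Q-1}v^{Q-1}\sigma,\\
    \ad(y)^{p-1}\ad(v)^{Q-p}\,y&=f^{p-1}v^{Q-1}\sigma .
  \end{align*}
  Both left-hand sides lie in $L^*_{nQ}$. As $f$ has values in $\F_p$,
  we have $f^Q=f$ and $f^{Q-1}=f^{p-1}$. So their difference is $fv^Q$.
\end{proof}

We can now prove Step~\ref{step:translation}. Let $f\in U'$. By
Step~\ref{step:linear} and Lemma~\ref{lem:correct}, the operator
$fw_A^{p^4}$ lies in $L^A_{p^4}$. It annihilates $e$, because $w_A$
does. Evaluation at $e$ is defined over $\F_p$. So its kernel on
$L^A_{p^4}$ is spanned by classes of elements $u-1\in A_{p^4}$ with
$u\in K_k$ and $(u-1)e\in W_{p^4}$. These elements lie in $B_{p^4}$.
Hence $fS^{p^4}$ is the linear part of an element of $L^B_{p^4}$. A
second use of Lemma~\ref{lem:correct} gives
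Step~\ref{step:translation}.

We turn to Step~\ref{step:count}. Write $N=p^6$, let $0\le a<\dim U'$,
and put $n=Nq-a$. Choose $f\in R^{(a)}\setminus R^{(a-1)}$, where
$R^{(-1)}=0$. Then $f\in U'$. Lift $f$ to an integer-valued function on
$X_k$, and let $\tilde f$ be the operator on $V$ which multiplies each
$k$-block by the corresponding value. It preserves every $W_t$, and
by~\eqref{eq:degree} it maps every $\Lambda_i$ into $\Lambda_{i-a}$.
The operator $\varphi$ of degree $-a$ which it induces on $\gr\Lambda$
is non-zero, because $f\cdot1\notin R^{(a-1)}$.

Next, $B_{N+1}\subseteq E_{Nq+1}$. Indeed, let $\phi\in B_{N+1}$, and
suppose that $b+(t-1)q\le i<b+tq$. Then
\[
  \phi\Lambda_i\subseteq\phi W_t\subseteq\Lambda_{b+(t+N)q}
  \subseteq\Lambda_{i+Nq+1},
  \qquad
  \phi e\in\Lambda_{b+Nq}\subseteq\Lambda_{Nq+1}.
\]
So there is a natural map
\[
  \rho\colon\bigl((B_N\cap E_n)/B_{N+1}\bigr)\otimes\F
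  \longrightarrow(E_n/E_{n+1})\otimes\F .
\]
The domain of $\rho$ and the space $L^B_N$ are both defined over
$\F_p$. Their intersection is therefore spanned by classes of elements
$u-1\in E_n$ with $u\in G$, and $\rho$ maps it into $L_n$.

By~\eqref{eq:Dq}, the operator $fw_B^N$ is the linear combination, with
coefficients $\lambda_{\nu_1}\cdots\lambda_{\nu_N}$, of the classes of
the elements
\[
  \tilde f\,(g_{\nu_1}-1)\cdots(g_{\nu_N}-1)\in B_N\cap E_n .
\]
So it lies in the domain of $\rho$, and
$\rho(fw_B^N)=\varphi D^{Nq}$. By Step~\ref{step:translation} this
element belongs to $L_n$. It is non-zero, since $D$ is bijective on
$\gr\Lambda$, and it annihilates $o$, since $Do=0$. Thus $J_n\ne0$.
This proves Step~\ref{step:count}, and with it
Theorem~\ref{thm:space}.

\section{Arbitrary groups of given coclass}\label{sec:general}

Let $G$ be an infinite pro-$p$ group of coclass $r$, and let $Z$ be a
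finite normal subgroup as in Theorem~\ref{thm:C}. For large $n$ we have
$\gamma_n(G)\cap Z=1$, so $G/Z$ has coclass $r-\log_p|Z|$. In
particular $|Z|\le p^r$, and $Z\le Z_r(G)$.

A group of order at most $p^{4r}$ has class less than $4r$. So
Theorem~\ref{thm:space} shows that the eighth derived subgroup of
$\gamma_{4r}(G)$ lies in $Z$. By~\eqref{eq:hall} it is central in
$\gamma_{4r}(G)$. Hence $\dl(\gamma_{4r}(G))\le9$, and by
\eqref{eq:hall} again
\[
  \dl(G)\le\lceil\log_2 4r\rceil+9<\log_2r+12 .
\]
This is Theorem~\ref{thm:main}(1).

By Theorem~\ref{thm:A} there is an integer $c=c(p,r)\ge1$ such that
$\gamma_{c+1}(G)$ is metabelian for every finite $p$-group $G$ of
coclass $r$. Consider the finite $p$-groups of coclass at most $r$, and
regard each as a descendant of its lower central quotients. There are
finitely many of each class. By K\"onig's Lemma, one of class $c$
either has finitely many descendants, or begins an infinite chain of
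descendants. In the second case it is a quotient of the inverse limit
of the chain, which is an infinite pro-$p$ group of coclass at most
$r$.

So for all but finitely many finite $p$-groups $G$ of coclass $r$, part
(1) bounds the derived length of $G/\gamma_{c+1}(G)$. For these groups
$\dl(G)<\log_2r+14$. This is Theorem~\ref{thm:main}(2).

\section{Two families of space groups}\label{sec:examples}

The first family proves Theorem~\ref{thm:main}(3).

Let $\Gamma$ be the pro-$p$ group of matrices in $\mathrm{SL}_2(\Z_p)$
which are upper unitriangular modulo $p$. It acts on $\Z/p^n\Z$ by
fractional linear transformations. Let $P$ be the induced permutation
group; its order is at most $p^{3n-2}$. It contains the cycle
$t\colon y\mapsto y+1$. If a matrix $g\in\Gamma$ has bottom row
$(\gamma,\delta)$, then
\[
  g(y+h)-g(y)=\frac{h}{(\gamma y+\delta)(\gamma y+\gamma h+\delta)},
\]
and the denominator is $1$ modulo $p$. So $z=t^{p^{n-1}}$ is central in
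$P$.

Let $T$ be the quotient of the permutation module over $\Z_p$ by the
image of $1+z+\dots+z^{p-1}$. As a $\langle t\rangle$-module this is
the ring of integers of the $p^n$-th cyclotomic extension of $\Q_p$,
and $t-1$ acts as a uniformizer. So $P$ acts uniserially on $T$. The
action is faithful, because the centre of $P$ centralizes the full
cycle $t$, and so lies in $\langle t\rangle$. Thus $T\rtimes P$ is a
uniserial space group. Its coclass is $\log_p|P|\le3n-2$.

Let $\Gamma(m)$ be the principal congruence subgroup of level $p^m$.
For $m\ge2$ its derived subgroup contains $\Gamma(2m+1)$. To see this,
write $u(a)$ and $l(a)$ for the upper and lower elementary matrices,
and let $j\ge2m+1$. Commutation with $\diag(1+p^m,(1+p^m)^{-1})$
multiplies the entry $a$ by an element of valuation at most $m+1$. So
$u(p^j)$ and $l(p^j)$ are commutators in $\Gamma(m)$. The commutator of
$u(p^m)$ and $l(p^{j-m})$ is congruent to $1+p^j\diag(1,-1)$ modulo
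$p^{j+1}$. These three elements generate $\Gamma(j)/\Gamma(j+1)$, and
the claim follows.

Starting from $m=2$, we find that $\Gamma^{(i)}$ contains
$\Gamma(3\cdot2^i-1)$. For $n=3\cdot2^i$ we therefore have
$z\in P^{(i)}$. The group $T\rtimes P$ then has coclass less than
$9\cdot2^i$ and derived length at least $i+1$. If $r\ge9$, we take
$i=\lfloor\log_2(r/9)\rfloor$, so that $i+1>\log_2r-4$. If $r<9$, the
group with $n=1$ will do. The proof of Theorem~\ref{thm:main} is
complete.

The second family, a group analogue of the inflation of \cite{CMN},
shows that the subgroup in Theorem~\ref{thm:space} cannot be taken to
be abelian. Let $\zeta$ be a primitive $p$-th root of unity, let
$\mathcal O=\Z_p[\zeta]$, and let $q=p^{r-1}$. The maps
$y\mapsto\zeta^ay+\beta$, with $\beta\equiv a$ modulo $\zeta-1$, form a
group $M$ which acts regularly on $\mathcal O$. The direct power $M^q$
acts regularly on $\mathcal O^q$, and is normalized by
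\[
  x\colon(y_1,\dots,y_q)\longmapsto(\zeta y_q,y_1,\dots,y_{q-1}).
\]
The map $x$ has order $pq$ and acts uniserially. So
$G=M^q\langle x\rangle$ is a uniserial space group with point group
$C_p\wr C_q$.

Take $e$ to be the origin of $\mathcal O^q$, and
$\Lambda_1=\mathcal O^q$. The calculation~\eqref{eq:mainchain}, with
$o=e$ and $D$ the class of $x-1$, shows that $\gamma_n(G)=\Lambda_n$
for large $n$. The stabilizer of $e$ is $\langle x\rangle$, so
$|G:\Lambda_{n+1}|=pq\cdot p^n$. Thus $G$ has coclass $r$. Every
abelian open normal subgroup of $G$ consists of translations, and so
has index at least $p^{p^{r-1}+r-1}$.

\end{document}
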